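\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Lag}{\mathcal{L}_n}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Gr}{Gr}

\title{Maximal representations, pencils and Euler numbers.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Davalo's theorem that a representation of a closed surface group into $\Sp(2n,\R)$ is maximal exactly when it has an equivariant family of maximal pencils of quadrics with a fitting flow. Instead of proving that the representation is Anosov, we read its Toledo number directly from the plane bundle formed by the pencils. An appendix shows that the family can be chosen to be a smooth fitting immersion, which answers a question of Davalo.
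\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This paper concerns representations into $\Sp(2n,\R)$ of the fundamental group $\Gamma$ of a closed oriented surface $S$ of genus $g\geq 2$. Davalo \cite{Dav} characterized the maximal ones by means of pencils of quadrics. Our aim is to derive his characterization from a computation of Euler numbers. We start with the statement.

\subsection{Maximal pencils and fitting flows.}

Let $V=\R^{2n}$ with its symplectic form $\omega$, let $\Lag$ be the space of Lagrangians, and let $\Q$ be the space of quadratic forms, or \emph{quadrics}, on $V$. Positive always means positive definite, and $q'>q$ means that $q'-q$ is positive. For a vector space or vector bundle $W$, we write $\Sph W$ for its space of rays.

A \emph{pencil} is a plane $P\subset\Q$. A \emph{boundary loop} of $P$ is a continuous map $\xi_P:\Sph P\to\Lag$ such that each non-zero $q\in P$ is positive on $\xi_P([q])$. The pencil is \emph{maximal} if it has a boundary loop whose class in $\pi_1(\Lag)\simeq\Z$ is $\pm n$. Maximal pencils form a subset $\Gr_2^{\max}(\Q)$ of the Grassmannian $\Gr_2(\Q)$.

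\medskip

A continuous map $u:\widetilde S\to\Gr_2(\Q)$ defines a plane bundle over $\widetilde S$:
$$u^*\mathcal E=\{(x,q)\mid q\in u(x)\}.$$
A \emph{fitting flow} for $u$ is a continuous flow $\Phi$ on $\Sph u^*\mathcal E$ such that, whenever $t>0$ and $\Phi_t(x,[q])=(y,[q'])$, one has $q'>q$ for suitable representatives. If $u$ is equivariant for a representation $\rho$, then $\Gamma$ acts on $u^*\mathcal E$, and the quotient is a plane bundle $E\to S$. The flow is \emph{equivariant} if it commutes with $\Gamma$.

Finally, $u$ is \emph{globally fitting} if for $x\neq y$ no non-zero semi-positive tensor in $S^2V=\Q^*$ is annihilated by both $u(x)$ and $u(y)$. In other words, the pencils cut out disjoint slices of the closure of the projective model of the symmetric space of $\SL(2n,\R)$.

\begin{thm}[{Davalo, \cite[Theorems 1.6 and 6.5]{Dav}}]
\label{thm:main}
For a representation $\rho:\Gamma\to\Sp(2n,\R)$, the following are equivalent:
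\begin{itemize}
\item[(i)] $\rho$ is maximal for one of the orientations of $S$;
\item[(ii)] some continuous $\rho$-equivariant map $u:\widetilde S\to\Gr_2^{\max}(\Q)$ has an equivariant fitting flow.
\end{itemize}
When they hold, $u$ can be chosen globally, and hence locally, fitting.
\end{thm}

\subsection{A proof by Euler numbers.}

Most of the proof in \cite{Dav} is devoted to (ii)$\Rightarrow$(i). The Hilbert metric is used to show that flow lines are quasi-geodesics. Cross-ratio estimates for nested quadrics then give a dominated splitting, so that $\rho$ is Anosov by \cite{BPS}. Lastly the homotopy class of the limit curve is determined, and maximality follows from its characterization by boundary maps.

We need none of these steps. The implication follows from two identities between the Toledo number $T(\rho)$ and the Euler number $e(E)$:
$$|T(\rho)|=n\,|e(E)|,\qquad\qquad |e(E)|=2g-2.$$
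The first uses only that the pencils are maximal. The second uses only the flow up to time $1$. Both come from the fact that a map of circle bundles multiplies the Euler number by its degree on the fibers.

\medskip

For (i)$\Rightarrow$(ii) we keep Davalo's idea \cite[Proposition 6.13]{Dav} of averaging the quadrics attached to pairs of Lagrangians, which appear in the work of Burelle--Treib \cite{BT}. The verification is shortened in two places: monotonicity of these quadrics reduces to a one-line identity, and maximality of the pencils follows from our formula for $T(\rho)$. As in \cite{Dav}, this direction starts from the boundary map of a maximal representation (Theorem \ref{thm:boundary}). No result of \cite{Dav} is used. We do not reprove its other theorems, such as the Anosov criterion in $\SL(2n,\R)$.

\medskip

There are related computations in the literature. For $\SO_o(2,n)$, Collier--Tholozan--Toulisse \cite{CTT} and Mazzoli--Viaggi \cite{MV} detect maximality by comparing a circle bundle with the unit tangent bundle of $S$. For Anosov representations, Kassel--Nolte \cite[Theorem A]{KN} relate the characteristic invariant to the homotopy class of the limit curve. Our Proposition \ref{prop:toledo} is a formula of the same kind, with a pencil in place of the limit curve and no Anosov hypothesis. In Proposition \ref{prop:euler}, the use of a winding number and of a partition of unity is adapted from \cite[Proposition 4.5 and Lemma 4.9]{Dav}.

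\subsection{Organization of the paper}

Section \ref{sec:background} collects standard facts. The two identities are established in Sections \ref{sec:toledo} and \ref{sec:euler}, and Theorem \ref{thm:main} in Section \ref{sec:proof}.

Appendix \ref{sec:smooth} is not needed for Theorem \ref{thm:main}. It proves the analogous characterization by smooth fitting immersions, which was obtained in \cite{Dav} for $n=2$ and asked for in general in \cite[Question 6.6]{Dav}.

\section{Euler numbers and maximal representations.}
\label{sec:background}

We fix a hyperbolic metric on $S$, so that $\widetilde S=\Hyp$. Recall that $e(TS)=2-2g\neq0$.

\subsection{Maps of circle bundles.}

\begin{lem}
\label{lem:degree}
Let $A,B$ be oriented plane bundles over $S$. Let $f:\Sph A\to\Sph B$ be a continuous map over the identity of $S$, of degree $k$ on the fibers. Then $e(B)=k\,e(A)$.
\end{lem}

\begin{proof}
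Trivialize both oriented bundles over a closed disk $\Delta\subset S$, and choose a section $\sigma$ of $\Sph A$ outside the interior of $\Delta$. The numbers $e(A)$ and $e(B)$ are the degrees of $\sigma$ and $f\circ\sigma$ on $\partial\Delta$. Contracting $\Delta$ to a point $x_0$ deforms the loop $x\mapsto f_x(\sigma(x))$ into $x\mapsto f_{x_0}(\sigma(x))$, whose degree is $k\,e(A)$.
\end{proof}

\subsection{The Maslov index and the Toledo number.}

A complex structure $J$ on $V$ is \emph{compatible} if $\omega(\cdot,J\cdot)$ is a scalar product. Such structures form a contractible space. Consider the complex line $D_J=(\Lambda^n_\C(V,J))^{\otimes2}$. A real basis $(e_i)$ of a Lagrangian $\ell$ is a complex basis of $(V,J)$, so there is a well-defined map
$$\delta_J:\Lag\to\Sph D_J,\qquad \ell\mapsto\left[(e_1\wedge\dots\wedge e_n)^{\otimes 2}\right].$$
The \emph{Maslov index} of a loop $c$ in $\Lag$ is the degree of $\delta_J\circ c$. It does not depend on $J$, and it identifies $\pi_1(\Lag)$ with $\Z$ \cite{Arn}.

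\medskip

Given $\rho:\Gamma\to\Sp(2n,\R)$, choose a continuous equivariant family $(J_x)_{x\in\Hyp}$ of compatible structures. The lines $D_{J_x}$ descend to a complex line bundle $D_\rho$ over $S$. Its Euler number is twice the first Chern number of the flat symplectic bundle of $\rho$, and the \emph{Toledo number} is
$$T(\rho)=-e(D_\rho).$$
See \cite[Lemma 10.3]{KP} for the agreement of this with the definition by the K\"ahler class, up to normalization. With ours, the Milnor--Wood inequality reads $|T(\rho)|\leq n(2g-2)$ \cite[Section 3]{BILW}, and $\rho$ is \emph{maximal} if $T(\rho)=n(2g-2)$. Reversing the orientation of $S$ changes the sign of $T(\rho)$. Thus condition (i) of Theorem \ref{thm:main} says that $|T(\rho)|=n(2g-2)$.

\subsection{Boundary maps.}

Two transverse Lagrangians $\ell,\ell'$ define a non-degenerate quadric
$$q_{\ell,\ell'}(w+w')=\omega(w,w'),\qquad w\in\ell,\ w'\in\ell',$$
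and $q_{\ell',\ell}=-q_{\ell,\ell'}$. A triple $(\ell_1,\ell_2,\ell_3)$ of pairwise transverse Lagrangians is \emph{maximal} if $q_{\ell_1,\ell_3}$ is positive on $\ell_2$.

\begin{thm}[{\cite{BILW,BIW}}]
\label{thm:boundary}
If $|T(\rho)|=n(2g-2)$, there is a continuous $\rho$-equivariant map $\xi:\partial\Hyp\to\Lag$ that sends distinct points to transverse Lagrangians and, for one of the orientations of $\partial\Hyp$, positively ordered triples to maximal triples.
\end{thm}

\section{Pencils and the Toledo number.}
\label{sec:toledo}

In this section we express $T(\rho)$ in terms of $e(E)$. The point is to attach a Lagrangian to each quadric without making any choice.

\subsection{The Lagrangian of a quadric.}

A quadric is \emph{$\omega$-regular} if it is positive on one Lagrangian and negative on another. A pencil is $\omega$-regular if its non-zero elements are. A pencil with a boundary loop is $\omega$-regular, since $q$ is negative on $\xi_P([-q])$. The next lemma is classical in the theory of Riccati equations, see \cite{LR}.

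\begin{lem}
\label{lem:lagrangian}
To each $\omega$-regular quadric $q$ one can associate a Lagrangian $L(q)$ on which $q$ vanishes, in such a way that $L$ is continuous, $\Sp(2n,\R)$-equivariant and constant on rays.
\end{lem}

\begin{proof}
Write the bilinear form of $q$ as $q(w,w')=\omega(w,Aw')$. Since it is symmetric, the linear flow $e^{tA}$ preserves $\omega$. Let $q$ be positive on the Lagrangian $\ell_+$ and negative on the Lagrangian $\ell_-$. Then $V=\ell_+\oplus\ell_-$, and we write $w=w_++w_-$ accordingly. Along a non-zero orbit of $e^{tA}$,
$$\frac{d}{dt}\,\omega(w_+,w_-)=\omega(Aw,w_-)+\omega(w_+,Aw)=q(w_+)-q(w_-)>0.$$
So no such orbit is constant or periodic, and $A$ has no eigenvalue in $i\R$.

Therefore $V=V^s\oplus V^u$, where these $A$-invariant subspaces consist of the vectors that tend to $0$ as $t\to+\infty$ and as $t\to-\infty$ respectively. Both are isotropic because the flow preserves $\omega$, so both are Lagrangian. Set $L(q)=V^u$. For $w\in V^u$ we have $q(w)=\omega(w,Aw)=0$. The map $L$ is equivariant and constant on rays by construction. It is continuous because the projection onto $V^u$ is the integral of the resolvent of $A$ along a contour in the right half-plane.
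\end{proof}

For an oriented $\omega$-regular pencil $P$, let $\mu(P)$ be the Maslov index of the loop $L:\Sph P\to\Lag$. This integer is locally constant and $\Sp(2n,\R)$-invariant, and it changes sign with the orientation of $P$.

\begin{lem}
\label{lem:index}
Every boundary loop of $P$ has Maslov index $\mu(P)$.
\end{lem}

\begin{proof}
Fix a compatible $J$. As $q$ is positive on $\xi_P([q])$ and zero on $L(q)$, these Lagrangians are transverse. Hence $\xi_P([q])$ is the graph of a linear map $B_q:JL(q)\to L(q)$. The graphs of $tB_q$ for $0\leq t\leq1$ are Lagrangian, so $\xi_P$ is homotopic to the loop $JL$. This loop has index $\mu(P)$, since $\delta_J(J\ell)=(-1)^n\delta_J(\ell)$.
\end{proof}

\subsection{A formula for the Toledo number.}

\begin{prop}
\label{prop:toledo}
Let $u$ be a continuous $\rho$-equivariant map from $\Hyp$ to the space of $\omega$-regular pencils, and suppose that $E$ is oriented. Let $\mu$ be the constant value of $\mu(u(x))$. Then
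$$T(\rho)=-\mu\,e(E).$$
\end{prop}

\begin{proof}
The map $(x,[q])\mapsto\delta_{J_x}(L(q))$ is continuous and equivariant. It descends to a map $\Sph E\to\Sph D_\rho$ of degree $\mu$ on the fibers, and Lemma \ref{lem:degree} applies.
\end{proof}

\section{Fitting flows and the Euler number.}
\label{sec:euler}

In this section we use a fitting flow to construct maps in both directions between $\Sph E$ and $T^1S$. Each of the two Euler numbers then divides the other.

\begin{prop}
\label{prop:euler}
Let $u:\Hyp\to\Gr_2(\Q)$ be a continuous $\rho$-equivariant map with an equivariant fitting flow $\Phi$. Suppose that no pencil $u(x)$ contains a positive quadric, and that $E$ is oriented. Then $|e(E)|=2g-2$.
\end{prop}

\begin{proof}
For $m=(x,[q])\in\Sph u^*\mathcal E$, let $c_t(m)\in\Hyp$ be the base point of $\Phi_t(m)$. We have $c_1(m)\neq x$, for otherwise $u(x)$ would contain a positive difference $q'-q$. Sending $m$ to the unit vector at $x$ that points towards $c_1(m)$ therefore defines a continuous map $\Sph E\to T^1S$. Its degree $k$ on the fibers is the winding number around $x$ of the loop $c_1:\Sph u(x)\to\Hyp$. By Lemma \ref{lem:degree},
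\begin{equation}
\label{eq:divides}
2-2g=k\,e(E).
\end{equation}
In particular $k\neq0$.

\medskip

As $\Sph E$ is compact, there is an $\epsilon>0$ such that $d(x,c_1(m))>\epsilon$ for all $m=(x,[q])$. For $v\in T^1_x\Hyp$ put $y=\exp_x(\epsilon v)$ and
$$C_v=\{q\in u(x)\mid q'>q\text{ for some }q'\in u(y)\}.$$
This set is convex. It does not contain $0$, because $u(y)$ contains no positive quadric.

It is also non-empty. Indeed the loop $c_1:\Sph u(x)\to\Hyp$ avoids the closed disk of radius $\epsilon$ about $x$, so it winds $k\neq0$ times around $y$. The loop $c_0$ is constant at $x$. Hence some loop $c_t$ with $0<t<1$ passes through $y$, and the definition of a fitting flow gives an element of $C_v$.

\medskip

Positivity is an open condition. So if we extend $q$ and $q'$ to local sections of $u^*\mathcal E$, we obtain a continuous choice of an element of $C_{v'}$ for all $v'$ near $v$. By convexity, a partition of unity on $T^1S$ combines such local choices into a continuous equivariant one, $\sigma(v)\in C_v$. Since $\sigma$ does not vanish, it defines a map $T^1S\to\Sph E$ over $S$. By Lemma \ref{lem:degree}, $e(E)$ is a multiple of $2-2g$. Together with \eqref{eq:divides}, this forces $k=\pm1$.
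\end{proof}

\section{Proof of the characterization.}
\label{sec:proof}

We now prove the two implications of Theorem \ref{thm:main}.

\subsection{From pencils to maximal representations.}

\begin{proof}[Proof of (ii)$\Rightarrow$(i)]
By Lemma \ref{lem:index}, a maximal pencil $P$ has exactly one orientation for which $\mu(P)=n$. Since $\mu$ is locally constant and invariant, these orientations define an orientation of $E$. Maximal pencils are $\omega$-regular, so they contain no positive quadric. Propositions \ref{prop:toledo} and \ref{prop:euler} now give
\[|T(\rho)|=n\,|e(E)|=n(2g-2).\qedhere\]
\end{proof}

\begin{rem}
With signs, $T(\rho)=k\,n(2g-2)$ by \eqref{eq:divides}. So $\rho$ is maximal for the orientation of $S$ in which the loops $c_t$ wind positively around $x$, as in \cite{Dav}.
\end{rem}

\subsection{From maximal representations to pencils.}
\label{sec:construction}

Assume (i). Take the map $\xi$ and the orientation of $\partial\Hyp$ given by Theorem \ref{thm:boundary}. For $a\neq b$, let $(a,b)$ be the open arc running positively from $a$ to $b$, and set $q_{(a,b)}=q_{\xi(a),\xi(b)}$. Then $q_{(b,a)}=-q_{(a,b)}$, and $q_I$ is positive on $\xi(c)$ for every point $c$ of the arc $I$.

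\begin{lem}
\label{lem:monotone}
If $c\in(a,b)$, then $q_{(a,b)}-q_{(c,b)}$ and $q_{(a,b)}-q_{(a,c)}$ are semi-positive, with kernels $\xi(b)$ and $\xi(a)$ respectively. Consequently $q_{I'}>q_I$ whenever $\overline I\subset I'$.
\end{lem}

\begin{proof}
For $w\in\xi(c)$ and $z\in\xi(b)$, the definitions give
$$q_{(a,b)}(w+z)=q_{(a,b)}(w)+\omega(w,z)=q_{(a,b)}(w)+q_{(c,b)}(w+z).$$
As $q_{(a,b)}$ is positive on $\xi(c)$, this settles the first difference. For the second, take $z\in\xi(a)$ and replace $\omega(w,z)$ by $\omega(z,w)=q_{(a,c)}(w+z)$.

If $I=(c,d)$ has its closure in $I'=(a,b)$, then $q_{I'}-q_I$ is the sum of $q_{(a,b)}-q_{(c,b)}$ and $q_{(c,b)}-q_{(c,d)}$. These are semi-positive, with transverse kernels $\xi(b)$ and $\xi(c)$.
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(ii)]
We use the disk model, with $\partial\Hyp=\R/2\pi\Z$ as oriented circles. Let $v_0$ be the unit vector at the center pointing to the boundary point $0$. Every unit vector is $hv_0$ for a unique $h$ in the group $G$ of orientation-preserving isometries. With $I_\theta=(\theta,\theta+\pi)$, define
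\begin{equation}
\label{eq:alpha}
\alpha(hv_0)=\int_0^\pi q_{hI_\theta}\sin\theta\,d\theta=\frac12\int_0^{2\pi}q_{hI_\theta}\sin\theta\,d\theta.
\end{equation}
The map $\alpha:T^1\Hyp\to\Q$ is continuous and $\rho$-equivariant. Rotating the vector by an angle $\varphi$ replaces $\sin\theta$ by $\sin(\theta-\varphi)$ in the second integral, and this is linear in $(\cos\varphi,\sin\varphi)$. So $\alpha$ extends linearly to each tangent plane, and we set
$$u(x)=\alpha(T_x\Hyp).$$

For $0<\theta<\pi$ the arc $I_\theta$ contains $\pi$. By the first integral, $\alpha(v)$ is thus positive on $\xi(v^-)$, where $v^-$ is the backward endpoint of the geodesic of $v$. It follows that $u(x)$ is a pencil with boundary loop $[\alpha(v)]\mapsto\xi(v^-)$, and that $\alpha$ identifies $TS$ with $E$. Proposition \ref{prop:toledo} gives $n(2g-2)=|\mu|(2g-2)$. So $\mu=\pm n$, and the pencils are maximal by Lemma \ref{lem:index}.

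\medskip

The geodesic flow is $hv_0\mapsto ha_tv_0$, where $a_t$ is the translation of length $t$ along the diameter from $\pi$ to $0$. For $t>0$ and $0<\theta<\pi$, it pushes both ends of $I_\theta$ away from $\pi$, so $\overline{I_\theta}\subset a_tI_\theta$. Lemma \ref{lem:monotone} and the first integral give
$$\alpha(ha_tv_0)>\alpha(hv_0).$$
Hence $\alpha$ carries the geodesic flow to an equivariant fitting flow on $\Sph u^*\mathcal E$.

Finally, any two points $x\neq y$ lie on a geodesic, so $u(x)+u(y)$ contains a positive quadric. Such a quadric annihilates no non-zero semi-positive tensor, so $u$ is globally fitting.
\end{proof}

\appendix

\section{Fitting immersions.}
\label{sec:smooth}

In this appendix we prove the smooth version of Theorem \ref{thm:main}. Following \cite{Dav}, a smooth immersion $u:\Hyp\to\Gr_2^{\max}(\Q)$ is \emph{fitting} if, for every $v\in T^1_x\Hyp$, the linear map $du(v):u(x)\to\Q/u(x)$ has the class of a positive quadric in its image.

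\begin{thm}
\label{thm:smooth}
A representation $\rho:\Gamma\to\Sp(2n,\R)$ is maximal for one of the orientations of $S$ if and only if there is a $\rho$-equivariant fitting immersion $u:\Hyp\to\Gr_2^{\max}(\Q)$.
\end{thm}

The ``if'' part is \cite[Theorem 1.5]{Dav}. The converse rests on the fact that the average \eqref{eq:alpha} is more regular than $\xi$. We keep the notation of Section \ref{sec:construction}, and we use that the curve $\xi$ has finite length \cite{BILW}.

\begin{lem}
\label{lem:C1}
The map $\alpha$ is $\mathcal C^1$, and its derivative $\dot\alpha$ along the geodesic flow is positive everywhere.
\end{lem}

\begin{proof}
Embed $\Lag$ in some $\R^N$. Using the nearest point projection, extend $Q(\ell,\ell')=q_{\ell,\ell'}$ to a smooth antisymmetric map on a neighborhood of the set of transverse pairs in $\R^N\times\R^N$. The curve $\xi_h=\xi\circ h$ is continuous and of bounded variation. So we can define a $\Q$-valued Stieltjes measure without atoms on the circle:
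$$d\nu_h(\theta)=-\partial_1Q\big(\xi_h(\theta),\xi_h(\theta+\pi)\big)\,d\xi_h(\theta).$$
Its value on an interval is the limit, over fine subdivisions $(\theta_i)$, of the sum of the terms
$$Q\big(\xi_h(\theta_i),\xi_h(\theta_i+\pi)\big)-Q\big(\xi_h(\theta_{i+1}),\xi_h(\theta_i+\pi)\big).$$
Hence $\nu_h$ takes semi-positive values, by Lemma \ref{lem:monotone}. The chain rule and the antisymmetry of $Q$ give
\begin{equation}
\label{eq:chain}
d_\theta\, q_{hI_\theta}=d\nu_h(\theta+\pi)-d\nu_h(\theta).
\end{equation}

Let $Y$ be an element of the Lie algebra of $G$, acting on the circle as the vector field $y(\theta)\partial_\theta$. We claim that
\begin{equation}
\label{eq:derivative}
\frac{d}{dt}\Big|_{t=0}\alpha(he^{tY}v_0)=-\int_0^{2\pi}y(\theta)\sin\theta\,d\nu_h(\theta).
\end{equation}
First replace $\xi$ on both sides by its convolution $\xi_j=\eta_j*\xi$ with a smooth, even, non-negative approximate identity. This makes sense for $h$ in a compact set and $j$ large. Differentiating the second integral in \eqref{eq:alpha} then gives
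$$\frac12\int_0^{2\pi}\sin\theta\,\big(y(\theta+\pi)\,d\nu_h(\theta+\pi)-y(\theta)\,d\nu_h(\theta)\big),$$
which equals the right side of \eqref{eq:derivative}. In the variable $b=h\theta$, that right side has the form
$$\int F_j(h,b)\,d\xi_j(b)=\int\big(\eta_j*F_j(h,\cdot)\big)(b)\,d\xi(b),$$
where the continuous functions $F_j$ converge uniformly to the corresponding function for $\xi$. It therefore converges uniformly in $h$, as does the integral \eqref{eq:alpha}. So $\alpha$ is $\mathcal C^1$, and \eqref{eq:derivative} holds for $\xi$.

\medskip

For the geodesic flow $y(\theta)=-\sin\theta$, so
$$\dot\alpha(hv_0)=\int_0^{2\pi}\sin^2\theta\,d\nu_h(\theta)$$
is semi-positive. Suppose that it vanishes on $w\in V$. As $\nu_h$ is semi-positive and has no atoms, $w$ lies in the kernel of every value of $\nu_h$. By \eqref{eq:chain}, the linear form $q_{hI_\theta}(w,\cdot)$ does not depend on $\theta$. It changes sign when $\theta$ increases by $\pi$, so it is zero. Since $q_{hI_\theta}$ is non-degenerate, $w=0$.
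\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Suppose that $|T(\rho)|=n(2g-2)$. By Lemma \ref{lem:C1}, $\alpha$ is a $\mathcal C^1$ one-form on $S$ with values in the flat bundle with fiber $\Q$. Choose a smooth form $\beta$ that is $\mathcal C^1$-close to it. By compactness of $T^1S$, the quadric $\beta(v)$ is still positive on $\xi(v^-)$, and $\dot\beta(v)$ is still positive. Then $u(x)=\beta(T_x\Hyp)$ defines a smooth equivariant map. Its values are maximal pencils, as they have the same boundary loops as before. The map $du(v)$ sends $\beta(v)$ to the class of $\dot\beta(v)$, which is non-zero because $u(x)$ contains no positive quadric. So $u$ is a fitting immersion.

\medskip

Conversely, let $u$ be an equivariant fitting immersion, and orient $E$ so that $\mu=n$. For $v\in T^1_x\Hyp$, let $C_v$ be the set of $q\in u(x)$ such that $du(v)(q)$ is the class of a positive quadric. These sets are non-empty and convex, they avoid $0$, their union is open, and $C_{-v}=-C_v$. A partition of unity gives a continuous equivariant choice $\sigma(v)\in C_v$. As in \cite[Lemma 4.9]{Dav}, we pass to an odd map: $\frac12(\sigma(v)-\sigma(-v))\in C_v$ defines a map $T^1S\to\Sph E$ that is odd on the fibers, so its degree $k$ is odd. By Lemma \ref{lem:degree} and Proposition \ref{prop:toledo},
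$$|T(\rho)|=n|k|(2g-2)\geq n(2g-2),$$
and the Milnor--Wood inequality gives equality.
\end{proof}

\end{document}
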